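# Designing AB Copolymers for an Arbitrary Morphology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two kinds of monomer are enough to make a copolymer melt order into any periodic pattern, to any accuracy, in the self-consistent field theory of incompressible Gaussian chains. The sequences come from an explicit rule: read the target along an ideal chain, and add Gaussian noise whose variance is set by the Flory parameter $\chi$. The free energy of a competing structure then becomes, apart from a term that we control, a relative entropy measuring how badly that structure explains the sequences. We prove that for large $\chi N$ every state near the global free energy minimum is close to the target, up to a Euclidean motion. For a blend of linear multiblocks, and for a single star molecule, this holds against competitors of every symmetry and period. For a single linear chain it holds against all competitors up to any prescribed cell size.

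---

Which morphologies can be made from only two kinds of monomer, and how does one find sequences that make them? In this letter we answer both questions within the standard mean field theory of copolymer melts. Every periodic morphology can be approached as closely as one likes, and no search through sequence space is needed.

The classical phases of AB copolymers were explained by Leibler [1] and by the full self-consistent field theory (SCFT) [2]. Kurosky and Deutsch [3] took up the inverse problem. They showed that the best sequence minimises the difference $\Delta F$ between the free energy clamped in the desired structure and the unrestricted free energy. Within Leibler's expansion they used this to select hexagonal and bcc diblocks. Later work has coupled SCFT to particle swarm [4] and Bayesian [5] optimisation. Blends have been tuned to give Frank–Kasper phases [6], and architectures to favour quasicrystals [7]. These methods explore a family of molecules chosen in advance, and they compare the target with competitors that have been listed or found numerically. To our knowledge it has not been shown that a general target can be reached at all.

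The closest earlier idea is to colour monomers according to their positions in a parent conformation. It was introduced for globules by Khokhlov and Khalatur [8] and is related to imprinting [9]. Govorun and coworkers applied it to melts. They recovered a lamellar-type structure in simulations [10] and found the block length statistics for lamellae, cylinders and spheres [11]. We add to this colouring a definite amount of noise. The principle of matching noise to temperature is that of the Nishimori line [12]. It also underlies the relation between entropic transport and Gaussian deconvolution found by Rigollet and Weed [13], of which our identity (10) is a polymer analogue.

We first fix the model. The two monomers have equal volumes and equal segment lengths $b$. Arclength is measured in units of $N$ segments and distance in units of $b\sqrt{N/6}$, so an ideal chain is a Brownian path $r_s$ with generator $\nabla^2$. The only parameter is $J=\chi N/2$. The melt fills a periodic cell, which may be any flat three-dimensional torus. Angled brackets denote the average over the cell, and densities are normalised to have average one. Functions on the cell are also regarded as periodic functions on $\mathbb R^3$.

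A sequence is a function $S_s=\pm1$, $0\le s\le L$, with finitely many blocks, where $+1$ stands for A. A blend is a probability distribution $\nu$ on finitely many sequences. Let $W$ be the law of an ideal chain with uniformly distributed starting point. Let $P$ be a joint law of sequence and conformation whose sequence marginal is $\nu$. Its total density $\rho$ and composition $u=\phi_A-\phi_B$ are defined by

$$
\langle\rho f\rangle=\frac1L E_P\!\int_0^L f(r_s)\,ds,\qquad
\langle uf\rangle=\frac1L E_P\!\int_0^L S_sf(r_s)\,ds \tag{1}
$$

for all bounded $f$. Up to a constant, its free energy per $N$ segments, in units of $k_BT$, is

$$
F(P)=\frac1L D(P\,\|\,\nu\otimes W)-\frac J2\langle u^2\rangle , \tag{2}
$$

where $D$ is the relative entropy. We call $P$ a *state* if $\rho=1$ and $F(P)$ is finite. For a star, $L$ is the total arclength and $W$ is the law of the ideal star. Equation (2) is the variational form of SCFT [14], with no expansion in $u$. Large cells allow for macroscopic phase separation and fractionation.

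The free energy is unchanged by translations, rotations and reflections. We therefore compare a composition $u$ with a target $m$ through

$$
d_R(u,m)^2=\Big\langle\,\inf_g\ \frac{3}{4\pi R^3}\int_{|z|<R}|u(x+z)-m(gz)|^2\,dz\Big\rangle_x , \tag{3}
$$

where $g$ runs over all isometries of $\mathbb R^3$. The radius $R$ may span as many periods of the target as we wish. Our result is the following.

*Let $m_0$ be any periodic measurable function with values in $[-1,1]$, and let $\delta,R>0$. There are $\eta>0$ and $J_0$ such that for every $J\ge J_0$ one can construct each of*

*(a) a blend of linear AB multiblocks, each with $N$ segments and at most $J^4$ blocks;*

*(b) a single AB multiblock star;*

*(c) a single linear AB multiblock, for any given $\Lambda$ at least as large as the diameter of the cell of $m_0$;*

*so that all states of the melt satisfy*

$$
F(P)\le \inf F+\eta\quad\Longrightarrow\quad d_R(u,m_0)\le\delta . \tag{4}
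$$

*In (a) and (b) the states and the infimum range over all periodic cells. In (c) they range over all cells of diameter at most $\Lambda$.*

The target may have any space group and any topology, and it may consist of pure domains, $m_0=\pm1$. Its cell may also be an arbitrarily large patch of a quasicrystal. In the language of [3], the structures within $\delta$ of the target have $\Delta F=0$, the least possible value, and all others have $\Delta F\ge\eta$.

We now give the design rule, which starts by smoothing the target. For a smooth function $w$ put

$$
\Phi_1=w,\qquad \Phi_2=|\nabla w|^2,\qquad \Phi_3=\nabla\Phi_1\cdot\nabla\Phi_2 . \tag{5}
$$

Call $w$ *nondegenerate* if the Jacobian of the map $\Phi[w]=(\Phi_1,\Phi_2,\Phi_3)$ is not identically zero. For $w=\frac12\sum a_ix_i^2$ the Jacobian is $8\prod_i a_ix_i\prod_{i<j}(a_j-a_i)$, which is not identically zero for $a=(1,2,3)$. Cutting this function off and approximating it in $C^3$ gives a nondegenerate trigonometric polynomial $w_0$ on the cell of $m_0$. For any smooth $w$, the Jacobian for $w+\lambda w_0$ at a suitable point is a polynomial in $\lambda$ with nonzero leading coefficient. Hence $w+\lambda w_0$ is nondegenerate for all small $\lambda\neq0$.

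Take a Fejér mean of $m_0$, shrink it slightly, and add such a term. This gives a nondegenerate trigonometric polynomial $m$, with $\max|m|<1$, as close to $m_0$ in mean square as we please. Since $m-m_0$ is periodic, its mean square over any ball of radius $R$ is at most a constant times $\langle(m-m_0)^2\rangle$. We may therefore fix $m$ so that $d_R(u,m_0)\le d_R(u,m)+\delta/2$ for all $u$. From now on $C$ denotes constants depending only on $m$, and $o(1)$ refers to $J\to\infty$.

Let $L$ be an integer. Divide the chain into pieces of length $\ell$, where

$$
1/\ell=\lceil J/\log^2J\rceil,\qquad K=J\ell\sim\log^2J . \tag{6}
$$

Write $\bar w_k$ for the average of $w(r_s)$ over the $k$th piece. Draw an ideal chain in the cell of $m$, and give its $k$th piece the colour

$$
y_k=\bar m_k+K^{-1/2}Z_k , \tag{7}
$$

where the $Z_k$ are independent standard Gaussian variables. Let $\hat y_k$ be the multiple of $J^{-2}$ in $[-1,1]$ nearest to $y_k$. Build the $k$th piece from identical AB diblocks of length $h=\ell/\lceil J^3\rceil$, each with A fraction $(1+\hat y_k)/2$. We denote the law of the colours by $\mu$ and the law of the resulting sequence by $\nu$. With $L=1$, this $\nu$ is the blend in (a). The molecules in (b) and (c) will be assembled from such sequences.

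To see why the rule works, introduce a trial profile $w$ with $|w|\le1$ and define

$$
F(P,w)=\frac1L D(P\,\|\,\nu\otimes W)+\frac JL E_P\!\int_0^L\Big(\tfrac12w(r_s)^2-S_sw(r_s)\Big)ds . \tag{8}
$$

For a state with composition $u$, (1) gives

$$
F(P,w)=F(P)+\tfrac J2\langle(w-u)^2\rangle . \tag{9}
$$

It is easier to work first with the colours, regarded as a step function $y_s$. For a joint law $P$ of $(y,r)$ with colour marginal $\mu$, let $G(P,w)$ be (8) with $y$ and $\mu$ in place of $S$ and $\nu$. Let $Q_w$ be the law of $(y,r)$ obtained by applying rule (7) to $w$, in the cell of $w$. Completing the square on each piece gives

$$
J\!\int_0^L\!\big(\tfrac12w^2-yw\big)ds=\frac K2\sum_k(y_k-\bar w_k)^2-\frac K2\sum_ky_k^2+\frac J2\int_0^L(w-\bar w)^2ds .
$$

Up to a constant, the first term on the right is minus the logarithm of the density of $y$ given $r$ under $Q_w$. Therefore

$$
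G(P,w)=c+\frac1LD(P\,\|\,Q_w)+\frac J2V(P,w),\qquad
V(P,w)=\frac1LE_P\!\int_0^L(w-\bar w)^2ds . \tag{10}
$$

The constant $c$ collects the entropy and second moment of $\mu$ and the Gaussian normalisation. It does not depend on $P$, on $w$ or on the cell.

The relative entropy in (10) is nonnegative, and it vanishes for $P=Q_m$, $w=m$. This is the reason for the choice of variance in (7). Put $\gamma=\langle|\nabla m|^2\rangle$. Fourier expansion gives $E_W(m(r_s)-m(r_t))^2\le2\gamma|s-t|$, and the mean of $|s-t|$ over a piece is $\ell/3$. Hence $V(Q_m,m)\le\gamma\ell/3$ and

$$
G(Q_m,m)\le c+K\gamma/6 . \tag{11}
$$

The last term grows with $J$, and a competitor could try to profit by making $V$ smaller. Most of the work lies in excluding this.

We will prove a statement slightly more general than is needed for (a). Suppose either that $L=1$ and $\kappa=0$, or that $L\ge J$ and $L\kappa$ is the relative entropy of the law of $r_0$ under $P$ with respect to the uniform law.

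*Let $J\to\infty$ along a sequence. For each $J$ take any cell, any function $u$ on it with $|u|\le1$, and any law $P$ of $(y,r)$ with colour marginal $\mu$, finite $G(P,u)$, and $\langle|\rho-1|\rangle\le J^{-2}$. Then*

$$
G(P,u)-\kappa\le G(Q_m,m)+o(1)\quad\Longrightarrow\quad d_R(u,m)\to0 . \tag{12}
$$

Write $V=V(P,u)$ and $\mathcal D=D(P\|Q_u)/L-\kappa$. Both are nonnegative. By (10) and (11), the hypothesis of (12) gives

$$
\mathcal D+\frac K6\cdot\frac{3V}{\ell}\le\frac K6\,\gamma+o(1). \tag{13}
$$

In particular $\mathcal D\le CK$ and $V\le C\ell$. Our first aim is to improve this to $\mathcal D\to0$. We use the auxiliary scales

$$
M=\lceil J^{1/48}\rceil,\qquad\theta=J^{1/32},\qquad\epsilon=J^{-1/48}\log^2J .
$$

We begin by showing that incompressibility makes short stretches of chain look as they do under $Q_u$. A *window* is a run of whole pieces, of total length $t\le L$. Let $f$ be a function of the colours and conformation in a window, with $0\le f\le1$. Write $E_wf$ for its mean under $Q_w$, which does not depend on the position of the window. Write $\bar Ef$ for $\ell/L$ times the sum of its means under $P$ over all positions in the chain. With $t'=t+(M+1)\ell$, we claim that

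$$
\sqrt{\big(1-\tfrac3{2M}\big)E_uf}\ \le\ \sqrt{\bar Ef}+\sqrt{t'\mathcal D}+\sqrt{t'/L}+1/J . \tag{14}
$$

To prove this, prolong the chain beyond $L$, under both $P$ and $Q_u$, as an ideal chain coloured from $u$ by rule (7). Let $H(s)$ be the relative entropy of $P$ with respect to $Q_u$ when one observes only the path up to $s$ and the colours of the pieces completed by $s$. The function $H$ is nondecreasing, and its total increase is at most $L\mathcal D$.

Choose $s$ uniformly in $[0,L]$ and take the window beginning at $a=(\lceil s/\ell\rceil+M)\ell$. It ends by $s+t'$. Let $P_1$ be its law under $P$. Let $P_2$ be its law when the observations up to $s$ are kept and the rest is regrown according to $Q_u$. The chain rule, monotonicity and convexity of relative entropy give

$$
D(P_1\|P_2)\le\frac1L\int_0^L\big(H(s+t')-H(s)\big)ds\le t'\mathcal D .
$$

The window leaves the original chain with probability at most $t'/L$, so $E_{P_1}f\le\bar Ef+t'/L$.

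Under $P_2$ the window is an ideal chain coloured from $u$. If $\rho_s$ is the density of $r_s$ under $P$, the starting point of this chain has density

$$
\frac1L\int_0^Le^{(a-s)\nabla^2}\rho_s\,ds\ \ge\ \Big(\frac M{M+1}\Big)^{3/2}e^{M\ell\nabla^2}\rho .
$$

Here we used $M\ell\le a-s\le(M+1)\ell$, and the fact that $t^{3/2}$ times the heat kernel increases with $t$ at every point. Since $\langle|\rho-1|\rangle\le J^{-2}$, it follows that $E_{P_2}f\ge(1-\frac3{2M})E_uf-J^{-2}$. Finally,

$$
\big|\sqrt{E_{P_1}f}-\sqrt{E_{P_2}f}\big|^2\le\int\big(\sqrt{dP_1}-\sqrt{dP_2}\big)^2\le D(P_1\|P_2),
$$

and (14) follows. The size of the cell has played no part.

If $f$ depends only on the colours, then $\bar Ef\le E_mf$, because $P$ and $Q_m$ have the same colour marginal. Applying (14) to $f$ and to $1-f$ then gives

$$
|E_uf-E_mf|\le C\big(1/M+\sqrt{t'\mathcal D}+\sqrt{t'/L}\big). \tag{15}
$$

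Next we bound $V$ from below. We know nothing about the smoothness of $u$, so we measure its gradient with a truncated square,

$$
\psi(x)=\frac{x^2}{1+\theta^2x^2}=\frac1{\theta^2}\int_0^\infty e^{-\xi}(1-\cos\theta\xi x)\,d\xi .
$$

Put $\Psi(t)=E_W\,\psi(u(r_t)-u(r_0))$ and $\beta=\Psi(\ell)/2\ell$. Expanding $e^{i\theta\xi u}$ in a Fourier series shows that $\Psi$ is a positive mixture of the functions $1-e^{-q^2t}$. It is therefore concave, and

$$
\Psi(t)\ge2\beta t\quad(t\le\ell),\qquad\Psi(t)\le2\beta t\quad(t\ge\ell). \tag{16}
$$

For a window of one piece take

$$
f=\frac{\theta^2}{2\ell^2}\int_0^\ell\!\!\int_0^\ell\psi\big(u(r_s)-u(r_t)\big)\,ds\,dt .
$$

Since $\psi(x)\le\min(x^2,\theta^{-2})$, we have $f\le1$ and $\bar Ef\le\theta^2V$. By (16), $E_uf\ge\theta^2\beta\ell/3$. Insert these in (14), use $\mathcal D\le CK$, and divide by $\theta\sqrt{\ell/3}$:

$$
\sqrt{\big(1-\tfrac3{2M}\big)\beta}\le\sqrt{3V/\ell}+C\sqrt{MK}/\theta .
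$$

As $V\le C\ell$, this yields

$$
\beta\le 3V/\ell+C\epsilon,\qquad\beta\le C . \tag{17}
$$

On the other hand, $\beta$ cannot be much smaller than $\gamma$, because the gradient of the target can be read from the colours. Let $\tau_1$ and $\tau_2$ be the smallest multiples of $\ell$ exceeding $J^{-1/4}$ and $J^{-1/2}$ respectively. Define

$$
Y=\frac1{\tau_2\sqrt{\tau_1}}\int_0^{\tau_2}(y_{s+\tau_1}-y_s)\,ds,\qquad
\|X\|_w=\big(E_w\min(X^2,\log^2J)\big)^{1/2}.
$$

The quantity $\|\cdot\|_w$ obeys the triangle inequality. The noise in (7) contributes to $Y$ a Gaussian variable of variance $2/(J\tau_1\tau_2)\le 2J^{-1/4}$.

Under $Q_m$, Taylor's theorem shows that $Y$ differs from $\nabla m(r_0)\cdot(r_{\tau_1}-r_0)/\sqrt{\tau_1}$ by at most $C(\sqrt{\tau_2/\tau_1}+\sqrt{\tau_1}+J^{-1/8})$ in root mean square. Given $r_0$, the latter variable is Gaussian with the bounded variance $2|\nabla m(r_0)|^2$. Truncating it at $\log J$ therefore costs less than any power of $1/J$, and

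$$
\|Y\|_m\ge\sqrt{2\gamma}-CJ^{-1/8}.
$$

Under $Q_u$ we apply to $x=u(r_{s+\tau_1})-u(r_s)$ the inequality

$$
|x|\le\sqrt{\psi(x)}+2\theta^2\psi(x),\qquad|x|\le2 ,
$$

which follows from $1-(1+\theta^2x^2)^{-1/2}\le\theta^2\psi(x)$. By (16), the contribution of the first term to $|Y|$ has root mean square at most $\sqrt{2\beta}$. The contribution of the second has mean at most $4\theta^2\beta\sqrt{\tau_1}\le CJ^{-1/16}$. Using $\min(X^2,\log^2J)\le|X|\log J$ for the second, we find

$$
\|Y\|_u\le\sqrt{2\beta}+CJ^{-1/32}\sqrt{\log J}.
$$

By (15) with $t=\tau_1+\tau_2$, the squares $\|Y\|_u^2$ and $\|Y\|_m^2$ differ by at most $C\epsilon$. Hence $\gamma\le\beta+C\epsilon$. Together with (17) this gives $3V/\ell\ge\gamma-C\epsilon$. The large terms in (13) now cancel, leaving

$$
\mathcal D\le CK\epsilon+o(1)\to0 . \tag{18}
$$

Consequently the laws of the colours on $0\le s\le1$ under $Q_u$ and $Q_m$ approach each other in total variation. For $L=1$ this is Pinsker's inequality, and for $L\ge J$ it is (15) with $t=1$.

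We also need to know that $u$ has no rapid oscillations that the colours fail to register. Since $x^2\le(1+4\theta^2)\psi(x)$ for $|x|\le2$, and $\Psi$ is increasing, (16) and (17) give

$$
E_W(u(r_s)-u(r_0))^2\le C\theta^2\tau_1\to0\qquad(s\le\tau_1).
$$

So under $Q_u$ the mean colour on $[0,\tau_1]$ differs from $u(r_0)$ by $o(1)$ in mean square. The same is true of $m$ under $Q_m$. Applying (15) to the square of this mean colour, truncated at $1$, we obtain

$$
\langle u^2\rangle\to\langle m^2\rangle . \tag{19}
$$

Now we pass to the limit. Let $U_J(z)=u(x+z)$, with $x$ uniform in the cell. This is a random function with translation invariant law. It takes values in the unit ball of $L^\infty(\mathbb R^3)$, which is compact and metrisable in the weak-\* topology. Any subsequence therefore has a further subsequence along which $U_J$ converges in law to a translation invariant random function $U$. Define likewise $U'(z)=m(x'+z)$, with $x'$ uniform in the cell of $m$. Let $B$ and $B'$ be ideal chains from the origin, independent of these functions.

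For a fixed bounded $w$, each joint moment of the variables $\int_0^tw(B_s)ds$ has the form

$$
\int k(z_1,\dots,z_n)\,w(z_1)\cdots w(z_n)\,dz_1\cdots dz_n
$$

with $k$ integrable. Approximating $k$ by sums of products shows that this is weak-\* continuous on the unit ball. Moreover, under $Q_w$ the integral $\int_0^ty_s\,ds$, $t\le1$, differs from $\int_0^tw(r_s)ds$ by $O(\ell)$ plus noise of variance at most $1/J$. The convergence of the colour laws thus implies that

$$
\Big(\int_0^tU(B_s)\,ds\Big)_{t\le1}\quad\text{and}\quad\Big(\int_0^tU'(B'_s)\,ds\Big)_{t\le1}\quad\text{have the same law.} \tag{20}
$$

Recovering a pattern from its values along a random path is known as scenery reconstruction. The criterion of Matzinger and Lember [15], extended to tori by Gross [16], asks that the step distribution have distinct Fourier coefficients. This fails for an isotropic chain. However, we need only the special case of a nondegenerate trigonometric polynomial, and this can be treated directly.

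Let $\omega$ be the spectral measure of $U$, including the atom at zero due to its mean. The second moments in (20) determine $\int e^{-q^2t}\omega(dq)$ for $0<t<1$. By uniqueness of the Laplace transform, $|q|$ has the same distribution under $\omega$ as under the spectral measure of $U'$. Thus $U$ has mean square $\langle m^2\rangle$, and $\omega$ is supported in a ball. Almost surely, then, $U$ equals its convolution with a function whose Fourier transform is smooth, compactly supported and equal to one on that ball. So $U$ is real analytic, with bounded derivatives.

By (20) we can couple the pairs $(U,B)$ and $(U',B')$ so that $U(B_t)=U'(B'_t)$ for all $t\le1$. For smooth $f_1,f_2$, the quadratic covariation of $f_1(B_t)$ and $f_2(B_t)$ is $2\int_0^t\nabla f_1\cdot\nabla f_2(B_s)\,ds$. It is a limit in probability of sums of products of increments, so equal processes have equal covariations. Write $\Gamma_{ij}=\nabla\Phi_i\cdot\nabla\Phi_j$, and note that $\Phi_2=\Gamma_{11}$ and $\Phi_3=\Gamma_{12}$. Taking covariations repeatedly gives

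$$
\Phi[U](B_t)=\Phi[U'](B'_t),\qquad\Gamma[U](B_t)=\Gamma[U'](B'_t),\qquad t\le1 . \tag{21}
$$

Because $m$ is nondegenerate and analytic, $\Gamma[U'](0)$ is almost surely invertible. By (21), so is $\Gamma[U](0)$. Hence $\varphi=\Phi[U']^{-1}\circ\Phi[U]$ is an analytic map near the origin that fixes the origin, and $B'_t=\varphi(B_t)$ for small $t$. Each entry of $\Gamma[U]-\Gamma[U']\circ\varphi$ is an analytic function that vanishes at $B_t$ for all small $t$.

By Blumenthal's zero–one law, applied to countably many spherical caps, the direction $B_t/|B_t|$ almost surely accumulates at every point of the unit sphere as $t\to0$. The lowest nonzero homogeneous Taylor term of such a function would therefore vanish on the whole sphere, which is impossible. So $\Gamma[U]=\Gamma[U']\circ\varphi$ near the origin.

By the chain rule, this says that the Jacobian matrix of $\varphi$ is orthogonal throughout a neighbourhood of the origin. Then $\varphi$ is itself an orthogonal linear map there. The equality $U=U'\circ\varphi$ holds near the origin, and by analyticity it holds everywhere. Thus $U$ is almost surely an isometric copy of $m$.

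To finish the proof of (12), use Skorokhod's representation to make $U_J\to U$ weak-\* almost surely. By (19), the mean square of $U_J$ tends to that of $U$. Expanding the square gives $E\int_{|z|<R}|U_J-U|^2dz\to0$, and so $d_R(u,m)\to0$. Every subsequence has a further subsequence with this property, so (12) holds.

We now return from colours to actual A and B monomers. Let $W_\pi$ be the law of an ideal chain whose starting point has law $\pi$. Suppose that $P$ has colour marginal $\mu$ and that $D(P\|\mu\otimes W_\pi)\le JL$ for some $\pi$. We claim that, uniformly over cells and over $|w|\le1$,

$$
\frac JL\,\Big|E_P\!\int_0^L(S_s-y_s)\,w(r_s)\,ds\Big|=o(1). \tag{22}
$$

Rounding is harmless, since $\max|m|<1$ gives $E|y_k-\hat y_k|\le J^{-2}+e^{-K/C}$. The remainder $\sigma=S-\hat y$ is bounded by $2$, and its integral over any interval is $O(h)$. For a fixed sequence, the martingale representation of $w(r_s)$ gives

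$$
\int_0^L\sigma_sw(r_s)\,ds=v_0(r_0)+\int_0^L\nabla v_t(r_t)\cdot dr_t,\qquad v_t=\int_t^L\sigma_s\,e^{(s-t)\nabla^2}w\,ds .
$$

The function $w_s=e^{s\nabla^2}w$ satisfies the standard bounds

$$
|w_s|\le1,\qquad|\partial_sw_s|\le C/s,\qquad|\nabla w_s|\le Cs^{-1/2},\qquad|\partial_s\nabla w_s|\le Cs^{-3/2}.
$$

Estimate the part $s-t<h$ of $v_t$ directly, and integrate the rest by parts. This gives $|v_0|\le Ch\log(L/h)$ and $|\nabla v_t|\le C\sqrt h$.

For an ideal chain with any starting point, the stochastic integral $X$ therefore obeys $Ee^{\lambda X}\le e^{C\lambda^2hL}$ for all real $\lambda$. The Gibbs inequality gives $\lambda E_PX\le JL+C\lambda^2hL$, and hence $|E_PX|\le CL\sqrt{hJ}$. Since $h\le KJ^{-4}$, (22) follows.

Let $P_m$ be the law of $(S,r)$ under $Q_m$. Its conformations have law $W$, so it is a state. Passing from $y$ to $S$ cannot increase relative entropy. Comparing the colours with pure noise then gives

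$$
D(P_m\|\nu\otimes W)\le D(Q_m\|\mu\otimes W)\le\frac K2\sum_kE\bar m_k^2\le\frac{JL}2 .
$$

So (22) applies, and with (9) we have

$$
F(P_m)\le F(P_m,m)\le G(Q_m,m)+o(1). \tag{23}
$$

Conversely, any law $P$ of $(S,r)$ with marginal $\nu$ can be lifted to a law of $(y,r)$, by drawing $y$ from $\mu$ conditioned on $S$. This changes neither the density nor the relative entropy. Thus (22) gives $G(P,u)=F(P,u)+o(1)$ whenever $D(P\|\nu\otimes W_\pi)\le JL$ for some $\pi$.

Part (a) follows. If it were false, there would be a sequence $J\to\infty$ and states with $F(P)\le\inf F+o(1)$ but $d_R(u,m)>\delta/2$. The ideal state has $F\le0$, so these states have relative entropy at most $1+J/2$. Lifting them, and using (9) and (23), we get

$$
G(P,u)=F(P)+o(1)\le G(Q_m,m)+o(1).
$$

This contradicts (12).

It remains to replace the blend by one kind of molecule. Choose $t_0$ so that the heat kernel lies between $1/2$ and $2$ at all times $t\ge t_0$. For (b) we require this only in the cell of $m$. For (c) we require it in every cell of diameter at most $\Lambda$. That is possible because the reciprocal lattice vectors of such a cell are at least $\pi/\Lambda$ apart, so that $\sum_{q\ne0}e^{-q^2t}\le1/2$ for $t\ge C\Lambda^2$.

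Take $L=\lceil J^3(1+t_0)\rceil$ and $\alpha=1-J^{-3}$. Choose a list of $p$ sequences of length $L$, which we call *words*, whose frequencies $\nu'$ satisfy

$$
\alpha\nu\le\nu'\le\nu/\alpha .
$$

A long list of independent draws from the design rule does this with probability close to one. Attach a pure A spacer of length $t_0$ to both ends of each word. For (b), join the $p$ resulting units by one end at a common centre. For (c), join them end to end. We write $W^*$ for the ideal law of the whole molecule.

First we construct a trial state in the cell of $m$. The law $\alpha P_m+(\nu'-\alpha\nu)\otimes W$ has marginals $\nu'$ and $W$. Give each word, independently, a conformation drawn from this law conditioned on its sequence. Put each junction between units, and each free end, at an independent uniform point. Fill in the spacers with Brownian bridges. A randomly chosen unit then has a translation invariant law, so the total density is exactly one.

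Under $W^*$, the joint density of the words, junctions and ends, relative to independent ideal words and uniform points, is a product of $2p$ heat kernels. Each is at least $1/2$. By this and convexity, the trial state has relative entropy at most $pD(P_m\|\nu\otimes W)+2p\log2$. The integrand in (8) is bounded, and the spacers and the padding carry a fraction $O(J^{-3})$ of the monomers. So (9) and (23) give

$$
\inf F\le F(P_m,m)+o(1)\le G(Q_m,m)+o(1). \tag{24}
$$

Now let $P^*$ be any state of the molecule, in an allowed cell, with $F(P^*)\le\inf F+o(1)$. Let $u$ be its composition and $P_j$ the law of the conformation of the $j$th word. We claim that for a suitable $\pi$,

$$
\sum_jD(P_j\|W_\pi)\le D(P^*\|W^*)+p\log2 . \tag{25}
$$

For the linear chain take $\pi$ uniform. The ideal joint law of the words has density at most $2^p$ with respect to $W^{\otimes p}$, and relative entropy with respect to a product law is superadditive.

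For the star, let $\pi_0$ be the law of the centre under $P^*$. Given the centre, the ideal arms are independent. So $D(P^*\|W^*)$ is at least the sum of the relative entropies of the arms with respect to ideal chains started from $\pi_0$. Discarding the spacers gives (25) with $\pi=e^{t_0\nabla^2}\pi_0$. No bound on the heat kernel is used here, which is why (b) holds in all cells.

Let $P'$ be the joint law of a randomly chosen word and its conformation, and set

$$
P=\alpha P'+(\nu-\alpha\nu')\otimes W_\pi .
$$

This has sequence marginal $\nu$. The density of $P'$ is at most $1+2t_0/L$, so the density of $P$ obeys $\langle|\rho-1|\rangle=O(J^{-3})$. By convexity and (25),

$$
D(P\|\nu\otimes W_\pi)\le\frac1pD(P^*\|W^*)+\log2\le JL ,
$$

where the last step uses $F(P^*)\le1$. As a function of $\pi$, the left side is smallest when $\pi$ is the law of $r_0$ under $P$. Its value there is $D(P\|\nu\otimes W)-L\kappa$. Spacers and padding again change (8) by only $o(1)$, so

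$$
F(P,u)-\kappa\le F(P^*)+o(1).
$$

Lifting $P$ and using (24), we arrive at the hypothesis of (12). Therefore $d_R(u,m)\to0$. None of the error terms depends on $\Lambda$, so the argument by contradiction used for (a) proves (b) and (c).

The design does not need an exactly tuned temperature. If the molecules are kept fixed and $J$ is changed by at most $\eta$, then (2) shows that no free energy difference changes by more than $\eta/2$. So (4) continues to hold with $\eta/2$ in place of $\eta$.

In conclusion, the design problem of [3] can be solved in SCFT for every periodic morphology, to any accuracy, with two kinds of monomer. The solution comes from the colouring rule (7), and a positive free energy gap separates it from all dissimilar structures.

The result concerns equilibrium in mean field theory, and we have not treated fluctuations or kinetics. The constants $J_0$ and $\eta$ come from a compactness argument and are not explicit. The molecules are also far from economical. Their blocks are very small fractions of the chain, so $N$ must be large and $\chi$ small, and the number of distinct words is very large. We do not know whether the bound on the cell size can be removed for a single linear chain, or how few blocks a given morphology really requires.
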